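\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{times}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}[thm]{Main Theorem}

\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\I{\mathcal{I}}
\def\la{\langle}
\def\ra{\rangle}
\def\tr{\mathop{\mathrm{tr}}\nolimits}

\begin{document}

\title{Submanifolds swept by spheres through one point and Pythagorean tuples of quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the $C^4$ submanifolds of $\R^n$ that are swept by round spheres of at least half their dimension passing through a common point. Each of them is a part of a sphere or of the real, complex, quaternionic, or octonionic Veronese plane. Both the dimension and the smoothness assumptions are sharp. For spheres of any dimension we bound the codimension and show that only Veronese manifolds attain the bound. The main step extracts a Pythagorean tuple of quadratic forms from a degenerating family of complex spheres.

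\smallskip

\noindent{\bf Keywords}: sphere, M\"obius geometry, Veronese plane, octonion, Pythagorean $n$-tuple

\noindent{\bf 2020 MSC}: 51B10, 53A31, 14N05, 17A35
\end{abstract}

We determine the submanifolds of $\R^n$, of every dimension and codimension, that are swept by large round spheres through one of their points. For surfaces with many circles, a subject going back to Darboux, the picture is known. Those in $\R^3$ with two circles through each point are listed in \cite{PS,SK}. Koll\'ar \cite[\S2]{Ko}, building on \cite{Sch,SK}, proved that an algebraic surface in $S^n$ with a circle through any two points is a sphere or the Veronese surface, and asked what happens in higher dimensions. We give the answer when circles are replaced by spheres of at least half the dimension. It turns out that one of the two points may be kept fixed, and that four derivatives at this point can replace algebraicity.

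A \emph{$k$-sphere}, where $k\ge1$, is a round $k$-dimensional sphere or a $k$-dimensional plane in $\R^n\cup\{\infty\}$. It \emph{lies on $M$ at a point $a$} if it passes through $a$ and some neighborhood of $a$ in the sphere is contained in $M$. A submanifold $M$ is \emph{swept from $a\in M$ by $k$-spheres} if each point of $M$ belongs to a $k$-sphere lying on $M$ at $a$.

\begin{mainthm}\label{main}
Let an $m$-dimensional $C^4$ submanifold of $\R^n$ be swept from one of its points by $k$-spheres, where $2k\ge m$. Then some M\"obius transformation takes it into one of the following sets:
\begin{itemize}
\item[(S)] an $m$-sphere;
\item[(V)] the closure in $\R^n\cup\{\infty\}$ of the set
$$
\left\{\left(x,\ y,\ \frac{2x\bar y}{|x|^2+|y|^2},\ \frac{|x|^2-|y|^2}{|x|^2+|y|^2}\right):(x,y)\in\A^2\setminus\{0\}\right\}\subset\A^3\times\R\subset\R^n,
$$
where $\A$ is $\R$, $\mathbb C$, $\mathbb H$, or $\mathbb O$. In this case $k=\dim\A$ and $m=2k$.
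\end{itemize}
\end{mainthm}

The \emph{Veronese manifold} $\A P^r$ is the set of Hermitian idempotent matrices of size $r+1$ and trace $1$ over $\A$, with $r\le2$ if $\A=\mathbb O$. It lies in a round sphere, and its projective lines are round spheres of dimension $\dim\A$. We shall see that (V) is the stereographic projection of $\A P^2$, up to a M\"obius transformation. So all the sets in the theorem do occur.

Neither assumption can be weakened. For $m=2k+1$ take the hyperboloid $|x|^2-|y|^2=1$ in $\R^{k+1}\times\R^{k+1}$. Each chord is parallel to a subspace $\{(\alpha w,\beta Ow):w\in\R^{k+1}\}$ with $O$ orthogonal. On this subspace $|x|^2-|y|^2$ is proportional to the squared length, so any two points of the hyperboloid are joined by a $k$-sphere lying on it. For $m=2k$ take the graph of $(|x|^2-|y|^2)/(|x|^2+|y|^2)$ over $(\R^k\times\R^k)\setminus\{0\}$. It is ruled by $k$-planes, and the inversion turns its part near $\infty$ into a $C^3$ hypersurface swept from the origin by $k$-spheres.

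For smaller spheres, circles included, the Veronese manifolds are singled out by their codimension.

\begin{thm}\label{extremal}
Let an $m$-dimensional $C^4$ submanifold $M\subset\R^n$, where $m<n$, be swept from $a$ by $k$-spheres. Assume that each tangent vector at $a$ is tangent to a $k$-sphere lying on $M$ at $a$, and that no $(n-1)$-sphere contains $M$. Then
$$n+2\le\frac{(m+k)(m+2)}{2k}.$$
If equality holds, then the stereographic preimage of $M$ in $S^n\subset\R P^{n+1}$ is projectively equivalent to a subset of a Veronese manifold $\A P^r$, where $\dim\A=k$ and $r=m/k$.
\end{thm}

Our last result extends to higher dimensions the classical fact that a surface in $\R^3$ with infinitely many circles through each point is spherical.

\begin{thm}\label{finite}
For almost every point $a$ of an analytic hypersurface in $\R^{2k+1}$, all the $k$-spheres lying on the hypersurface at $a$ are contained in finitely many $2k$-spheres.
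\end{thm}

Apart from \cite{Ko}, the closest earlier results concern smooth complex projective varieties. Zak \cite{Z} classified the Severi and Scorza varieties, which include the complexified Veronese manifolds. Kachi--Sato \cite{KS}, Fu \cite{F}, and Russo \cite{R} studied varieties swept by large quadrics through one or two points. For instance, by \cite{F} a smooth $m$-fold swept by quadrics of dimension at least $\lfloor m/2\rfloor+2$ through a point is a quadric or a linear space. These results require smoothness at all complex points, which can fail even for a smooth real algebraic $M$. In real geometry, the Veronese planes have been characterized by tautness \cite{Th} and by planarity of geodesics \cite{Sa}. For $k=1$, Theorem~\ref{extremal} is a $C^4$ one-point version of a theorem of Gallarati; see \cite[\S2]{Ko}. We do not solve Koll\'ar's problem for circles in arbitrary dimension and codimension.

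The proof of the Main Theorem runs as follows. An inversion at $a$ turns the spheres into planes, and fourth order contact with $M$ gives three polynomial equations on these planes. We pass to complex solutions and let the tangent direction become isotropic. This shows that the second fundamental form $f_2$ and the metric $g$ satisfy
$$|f_2|^2=gh$$
for some quadratic form $h$. In other words, $(2f_2,g-h,g+h)$ is a Pythagorean tuple. Such a tuple with large level sets is a Hopf map. The third order equation then fixes the position of the planes.

Divisibility by the metric was used by Timorin \cite{Ti} for analytic maps taking lines to circles. Here no such map is given, and we have to bound the degenerating spheres instead. Lemma~\ref{l-hopf} follows Yiu's approach to quadratic maps between spheres \cite{Y}. The bound in Theorem~\ref{extremal} is modeled on Zak's treatment of higher secant varieties \cite{Z}.

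Let us fix notation. Put $a$ at the origin, and set $T=T_aM$ and $N=T^\perp$. Near $a$ the submanifold is the graph of a map $f$ from a domain in $T$ to $N$, with
$$f(v)=f_2(v)+f_3(v)+f_4(v)+o(|v|^4),$$
where $f_j$ is a homogeneous polynomial of degree $j$. We use the same letter for a homogeneous polynomial and for its symmetric multilinear form. Set $g(u)=\la u,u\ra$ for $u\in T$. The scalar product is extended to complex vectors bilinearly.

The inversion $z\mapsto z/|z|^2$ takes a $k$-sphere lying on $M$ at $a$ to a plane $(E+p)\times\{H\}$. Here $E\subset T$ is the tangent space of the sphere at $a$, the vector $p\in T$ is defined modulo $E$, and $H\in N$. We call it \emph{the sphere $(E,p,H)$}.

\begin{lem}\label{l-contact}
For each sphere $(E,p,H)$ and each $u\in E$ we have, with $g=g(u)$,
\begin{align}
f_2(u)&=gH,\label{e1}\\
f_3(u)&=2g\,\bigl(\la u,p\ra H-f_2(u,p)\bigr),\label{e2}\\
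g^2\bigl(\la p,p\ra+\la H,H\ra\bigr)H&=g^2f_2(p)+3gf_3(u,u,p)-2\la u,p\ra f_3(u)+f_4(u).\label{e3}
\end{align}
\end{lem}

\begin{proof}
Let $u\ne0$. The inversion takes the point $(u/t+p,H)$ to $(tu+t^2p,\,t^2H)/D$, where $D=g+2t\la u,p\ra+t^2(|p|^2+|H|^2)$. For small $t$ the latter point lies on the graph of $f$. Hence
$$DH=f_2(u+tp)+\frac{t\,f_3(u+tp)}{D}+\frac{t^2f_4(u)}{g^2}+o(t^2).$$
Compare the coefficients of $1$, $t$, and $t^2$.
\end{proof}

The next observation is where the equality $m=2k$ enters.

\begin{lem}\label{l-bounded}
Let $b_i$ be symmetric bilinear forms on a real or complex space of dimension $2k$, converging to a nondegenerate form. Let $b_i$ vanish on a $k$-dimensional subspace $E_i$. If the functionals $b_i(\cdot,p_i)|_{E_i}$ are bounded, then the vectors $p_i$ become bounded after adding suitable vectors from $E_i$.
\end{lem}

\begin{proof}
Extend the functionals to the whole space without increasing their norms. For large $i$ the extensions have the form $b_i(\cdot,p_i')$ with bounded $p'_i$. The vector $p_i-p'_i$ lies in the $b_i$-orthogonal complement of $E_i$, which is $E_i$ itself.
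\end{proof}

\begin{lem}\label{l-dense}
Let $M$ be swept from $a$ by $k$-spheres, $m=2k$, and $f_2/g$ be nonconstant. Then the tangent spaces $E$ of the spheres cover a dense subset of $T$.
\end{lem}

\begin{proof}
Choose a linear functional $\lambda$ on $N$ such that $\lambda f_2$ is not proportional to $g$. Then the form $\lambda f_2-\lambda f_2(v)\,g$ is nondegenerate for a dense set of unit vectors $v$. Fix such a $v$ and take $t_i\to+0$. Let $(E_i,p_i,H_i)$ be a sphere through the point $(t_iv,f(t_iv))$. After the inversion this point becomes $(s_iv,H_i)$, where $s_i\to\infty$ and $H_i\to f_2(v)$. Thus $s_iv\in E_i+p_i$.

Set $b_i=\lambda f_2-\lambda(H_i)g$. By \eqref{e1} this form vanishes on $E_i$. By \eqref{e2} we have $b_i(u,p_i)=-\lambda f_3(u)/2$ for unit $u\in E_i$. By Lemma~\ref{l-bounded} we may take $p_i$ bounded. Hence the vectors $v-p_i/s_i\in E_i$ tend to $v$.
\end{proof}

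\begin{lem}[Pythagorean Lemma]\label{l-key}
If $m=2k$ and the tangent spaces of the spheres cover a dense subset of $T$, then $\la f_2,f_2\ra=gh$ for some real quadratic form $h$.
\end{lem}

\begin{proof}
Complexify $T$ and $N$. Call a complex triple $(E,p,H)$ with $\dim E=k$ a \emph{solution} if \eqref{e1}--\eqref{e3} hold for all $u\in E$ and all representatives of $p$ modulo $E$. These are algebraic conditions. So by Chevalley's theorem the union of the spaces $E$ over all solutions is constructible. By Lemma~\ref{l-contact} it contains a dense set of real vectors. Hence it contains a nonempty Zariski open set.

Take a complex vector $u_0$ with $g(u_0)=0$. The polynomial $g$ has no multiple factors, so it suffices to prove that $\la f_2(u_0),f_2(u_0)\ra=0$. We may assume that $\lambda f_2(u_0)\ne0$ for some linear functional $\lambda$. Choose solutions $(E_i,p_i,H_i)$ and vectors $u_i\in E_i$ such that $u_i\to u_0$ and $g(u_i)\neq0$. By \eqref{e1} we have $\lambda(H_i)\to\infty$. Thus the forms
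$$b_i=g-\frac{\lambda f_2}{\lambda(H_i)}$$
tend to $g$, and $b_i$ vanishes on $E_i$. Equations \eqref{e1} and \eqref{e2} give
$$\lambda f_3(u)=2\,\lambda f_2(u)\,b_i(u,p_i)\qquad\text{for }u\in E_i.$$
The function $\lambda f_3/\lambda f_2$ is bounded near $u_0$. So the linear functionals $b_i(\cdot,p_i)$ are uniformly bounded on balls in $E_i$ of a fixed radius centered at $u_i$. Hence their norms on $E_i$ are bounded. By Lemma~\ref{l-bounded} we may take $p_i$ bounded.

Now substitute $u=u_i$ in \eqref{e3} and multiply by $g(u_i)$. The right side tends to $0$. By \eqref{e1} the left side equals
$$g(u_i)^2\la p_i,p_i\ra f_2(u_i)+\la f_2(u_i),f_2(u_i)\ra f_2(u_i).$$
In the limit we get $\la f_2(u_0),f_2(u_0)\ra f_2(u_0)=0$. Since $f_2(u_0)\ne0$, the lemma follows.
\end{proof}

\begin{lem}\label{l-hopf}
Let $\dim T=2k$, and let $F\colon T\to N$ be a quadratic map such that $|F|^2=gh$ and $F/g$ is nonconstant. Assume that each vector lies in a $k$-dimensional subspace on which $F/g$ is constant. Then there are $H_0\in N$, $\rho>0$, and isometric identifications of $T$ with $\A^2$ and of a subspace of $N$ with $\A\times\R$, such that
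$$F(x,y)=gH_0+\rho\,(2x\bar y,\ |x|^2-|y|^2).$$
Here $\A$ is one of $\R,\mathbb C,\mathbb H,\mathbb O$.
\end{lem}

\begin{proof}
For each $H\in N$ we have
$$|F-gH|^2=g\cdot(h-2\la F,H\ra+|H|^2g).$$
The second factor is therefore a nonnegative quadratic form, and its zero set $E_H=\{u:F(u)=g(u)H\}$ is a linear subspace. Let $Z$ be the compact set of values of $F/g$. The spaces $E_H$ with $H\in Z$ have dimension at least $k$ and pairwise meet only at $0$. There are at least two of them, so each has dimension exactly $k$.

Take two points of $Z$ at the maximal distance. Replacing $F$ by a suitable $(F-gH_0)/\rho$ preserves the assumptions and moves these points to $\pm e$, where $|e|=1$. They are the only maximum and the only minimum of $\la\cdot,e\ra$ on $Z$. So $E_e$ and $E_{-e}$ are eigenspaces of the form $\la F,e\ra$, and $T$ is their orthogonal sum. For $x\in E_e$ and $y\in E_{-e}$ we get
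$$F(x+y)=(|x|^2-|y|^2)e+2B(x,y),$$
where $B$ is bilinear and $B(x,y)\perp e$.

The polynomial $|B(x,y)|^2-|x|^2|y|^2=(|F|^2-g^2)/4$ is divisible by $|x|^2+|y|^2$. It is homogeneous in $x$, so it is also divisible by $t|x|^2+|y|^2$ for each $t>0$. Hence it vanishes, and $|B(x,y)|=|x||y|$.

Let $c$ be a value of $B$ on a pair of unit vectors. Then $c\in Z$, and $E_c$ is the graph of a linear map $\varphi\colon E_e\to E_{-e}$. The equation $F=gc$ on $E_c$ gives $B(x,\varphi x)=|x|^2c$ for all $x$. So for a fixed $x\ne0$ all values of $B$ lie in the $k$-dimensional space $B(x,E_{-e})$. By the Hurwitz theorem \cite{H}, a bilinear map $\R^k\times\R^k\to\R^k$ with $|B(x,y)|=|x||y|$ is the multiplication of $\R$, $\mathbb C$, $\mathbb H$, or $\mathbb O$ in suitable orthonormal bases. It remains to conjugate $y$.
\end{proof}

Denote by $\I$ the linear span of $g$ and the components of $f_2$. In the next lemma $r\ge2$, and $r=2$ if $\A=\mathbb O$. A \emph{Hermitian form} on $\A^r$ is a real linear combination of the components of the matrix $uu^*=(u_i\bar u_j)$. A \emph{line} is a level set of $uu^*/g(u)$ together with $0$. It is a real subspace of dimension $\dim\A$. Denote the line through $u\ne0$ by $E_u$.

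\begin{lem}\label{l-planes}
Let $T=\A^r$, $k=\dim\A$, and let $\I$ be the space of all Hermitian forms. Assume that the tangent spaces of the spheres cover a dense subset of $T$. Then these tangent spaces are lines, and there is a continuous function $p(E)\perp E$ of a line $E$ such that each sphere has the form $(E,p(E),H)$. Moreover:
\begin{itemize}
\item[(a)] if $r=2$, then all the planes $E+p(E)$ have a common point;
\item[(b)] if $\A\ne\mathbb O$, then the components of $\pi(u)=g(u)\,p(E_u)$ are Hermitian forms.
\end{itemize}
\end{lem}

\begin{proof}
The tangent spaces are lines by \eqref{e1}. Choose $p\perp E$ for each sphere. By \eqref{e2} there are cubic forms $C_q$, depending linearly on $q\in\I$ and not depending on the sphere, such that
\begin{equation}\label{e4}
g(u)\,q(u,p)=C_q(u)\qquad\text{for all }u\in E,\ q\in\I.
\end{equation}
The Hopf map $u\mapsto uu^*/g(u)$ is a submersion onto the space of lines. So for $u\ne0$ the linear system \eqref{e4} has at most one solution $p\perp E_u$. It is solvable for a dense set of $u$, hence for all $u\neq0$, and the solution is continuous in $u$. By continuity it depends only on the line $E_u$. This defines $p(E)$.

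Take unit $c,w\in\A$ and real $(\alpha,\beta)\ne(0,0)$. Set $u=(\alpha w,\beta cw,0,\dots,0)$, so that $g=\alpha^2+\beta^2$. The line $E_u$ does not depend on $w$. Since $p(E_u)\perp E_u$, we can write
$$p(E_u)=(-\beta z/g,\ \alpha cz/g,\ p'),\qquad z\in\A,\quad p'\in\A^{r-2}.$$
For fixed $c$, both $z$ and $p'$ are functions of $(\alpha,\beta)$. Apply \eqref{e4} to the Hermitian forms $|u_1|^2-|u_2|^2$ and $2\la cu_1,u_2\ra$. We find that $-2\alpha\beta\la w,z\ra$ and $(\alpha^2-\beta^2)\la w,z\ra$ are cubic forms in $\alpha,\beta$. The polynomials $\alpha\beta$ and $\alpha^2-\beta^2$ are coprime, so $\la w,z\ra$ is a linear form. Since $w$ is arbitrary, we get $z=\alpha z_1+\beta z_2$ for some $z_1,z_2\in\A$.

(a) Let $r=2$. Set $p_0=p(\A\times0)+p(0\times\A)$. This vector does not depend on $c$, and for each $c$ it equals $(-z_2,cz_1)$. Its orthogonal projection to $E_u^\perp$ is $(-\beta z/g,\alpha cz/g)=p(E_u)$. Each line has the form $E_u$ for some $c,\alpha,\beta$. So $p_0\in E+p(E)$ for all $E$.

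(b) Take $c=w=1$ and a vector $d\in0\times0\times\A^{r-2}$. Apply \eqref{e4} to the forms with the matrices $e_1d^*+de_1^*$ and $e_2d^*+de_2^*$, where $e_1,e_2$ are the first two basis vectors. We find that $\alpha g\la d,p\ra$ and $\beta g\la d,p\ra$ are cubic forms in $\alpha,\beta$. Thus $gp'$ is quadratic, and so is $\pi(\alpha e_1+\beta e_2)$. A unitary change of basis gives the same for any pair of vectors orthonormal over $\A$.

The lines in a $2$-dimensional $\A$-subspace form a sphere $S^k$, the base of the Hopf map. We have just shown that $p$ is affine on each great circle of this sphere. Then the even part of $p$ is constant on $S^k$. The odd part, extended homogeneously to $\R^{k+1}$, is linear on each $2$-plane and hence linear. So $p$ is affine on $S^k$, and $\pi$ is quadratic on each $2$-dimensional $\A$-subspace. Therefore $\pi$ satisfies the parallelogram identity on $T$. Being continuous, it is a quadratic map. It is invariant under right multiplication by unit scalars, so its components are Hermitian.
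\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main}]
There are two possibilities.

Case 1: All the spheres have the same $H$. Then the inversion takes $M$ into the $m$-sphere $(T\times\{H\})\cup\{\infty\}$, and we get (S). This case always holds for $m<2k$, because any two spaces $E$ then share a nonzero vector and \eqref{e1} applies.

Case 2: Two spheres have different $H$. Then $m=2k$ and $f_2/g$ is nonconstant. By Lemma~\ref{l-dense} and compactness of the Grassmannian, each vector lies in a $k$-dimensional subspace on which $f_2/g$ is constant. By Lemmas~\ref{l-key} and~\ref{l-hopf} we have $T=\A^2$ and $f_2=gH_0+\rho\,(2x\bar y,|x|^2-|y|^2)$. By Lemma~\ref{l-planes}(a) there is $p_0\in T$ such that the inversion takes each sphere to a plane $(E_u+p_0)\times\{f_2(u)/g(u)\}$. Translate by $-(p_0,H_0)$ and divide by $\rho$. All these planes, and hence the image of $M$, are now contained in (V).
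\end{proof}

Apply this proof to the stereographic projection of $\A P^2$. Its projective lines through $a$ are whole spheres, and they are tangent to all directions. So every plane of (V) occurs, and (V) is M\"obius equivalent to the Veronese plane, as claimed above.

\begin{proof}[Proof of Theorem~\ref{extremal}]
A linear relation between $g$ and the components of $f_2$ would put all the vectors $H$ in an affine hyperplane, and $M$ in an $(n-1)$-sphere. Hence $\dim\I=n-m+1$. Call a $k$-dimensional subspace of $T$ \emph{round} if each form from $\I$ is proportional to $g$ on it. By \eqref{e1} each vector lies in a round subspace.

Step 1: The bound. Consider the map $\Phi\colon T\to\I^*$ given by $\Phi(v)(q)=q(v)$. Let $\Omega$ be the dense open set where its rank is maximal. A form $q$ annihilates the image of $d\Phi_v$ if and only if $v\in\ker q$. Let $v\in\Omega$, and let $E\ni v$ be round. The map $\Phi$ is constant on the sphere $\{w\in E:|w|=|v|\}$. By the constant rank theorem the image of $d\Phi_w$ is the same for all $w$ on this sphere close to $v$. So $v\in\ker q$ implies $E\subset\ker q$.

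Set $\I_0=\I$ and $T_0=0$. As long as $\I_{i-1}\ne0$, choose $v_i\in\Omega$ at which some form from $\I_{i-1}$ does not vanish, and a round $E_i\ni v_i$. Set
$$T_i=T_{i-1}+E_i,\qquad \I_i=\{q\in\I_{i-1}:v_i\in\ker q\}.$$
The kernel of each form from $\I_i$ contains $T_i$. Some form from $\I_{i-1}$ is definite on $E_i$. Hence $E_i\cap T_{i-1}=0$ and $\dim T_i=ik$. For $q\in\I_{i-1}$ the functional $q(v_i,\cdot)$ vanishes on $T_{i-1}$ and on $E_i\cap v_i^\perp$. Therefore
$$\dim\I_{i-1}-\dim\I_i\le m-ik+1.$$

Write $m=rk+\varepsilon$, where $0\le\varepsilon<k$. If the process reaches $\I_{r-1}$, then $\dim\I_{r-1}\le1$. Indeed, let $q,q'\in\I_{r-1}$ be independent. There are two round subspaces on which $q$ is definite and the constants $q'/q$ differ. Their images in $T/T_{r-1}$ are $k$-dimensional and meet only at $0$. This contradicts $\dim T/T_{r-1}<2k$. Summing up, we get
$$n+2=m+1+\dim\I\le1+\sum_{i=0}^{r-1}(m-ik+1)=\frac{(m+k)(m+2)-\varepsilon(k+\varepsilon+2)}{2k}.$$

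Assume from now on that equality holds in the theorem. Then $\varepsilon=0$, and $r\ge2$ because $n>m$. The case $r=2$ follows from Main Theorem~\ref{main}, so let $r\ge3$. We have $\dim\I=r+kr(r-1)/2$, and $\I_{r-1}\neq0$ for all the above choices.

Step 2: The space $\I$. Identify forms with symmetric operators. A round subspace containing an eigenvector for the largest or the smallest eigenvalue of $q\in\I$ lies in the corresponding eigenspace. Hence a nonzero form of rank at most $k$ in $\I$ is a multiple of the orthogonal projector $\Pi_E$ onto a round subspace. Let $\mathcal P$ be the real algebraic set of all round $E$ with $\Pi_E\in\I$. Its distinct members meet only at $0$.

By Step 1, each tuple $(v_1,\dots,v_{r-1})$ from a dense set is orthogonal to some $E\in\mathcal P$. By compactness this holds for all tuples. Counting dimensions, we get $\dim\mathcal P\ge(r-1)k=m-k$. So the members of $\mathcal P$ cover a nonempty open subset of $T$.

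Define a quadratic map $P\colon T\to\I$ by the condition $\tr(qP(v))=kq(v)$ for all $q\in\I$. If $v\in E\in\mathcal P$, then $P(v)=g(v)\Pi_E$. So the polynomial identities
$$P(v)v=g(v)v,\qquad P(v)\,q\,P(v)=q(v)P(v)\quad(q\in\I)$$
hold on an open set, and hence everywhere. Together with $\tr P(v)=kg(v)$ they show that each vector lies in a member of $\mathcal P$.

Subtracting multiples of projectors one at a time, we now write each $q\in\I$ as a linear combination of pairwise orthogonal projectors $\Pi_E\in\I$. Thus $q^2\in\I$, and $\I$ is a Jordan algebra of rank $r$. It is simple, because otherwise the members of $\mathcal P$ would lie in a union of two proper subspaces. By \cite{JNW,JJ}, a simple Jordan algebra of real symmetric operators that contains the identity and has rank $r\ge3$ is the algebra of Hermitian $r\times r$ matrices over $\A=\R$, $\mathbb C$, or $\mathbb H$, acting on an orthogonal sum of copies of $\A^r$. The values of $\dim\I$ and $m$ give $\dim\A=k$ and $T=\A^r$.

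Step 3: The submanifold. By Lemma~\ref{l-planes}(b) we have $p=\pi/g$, where $\pi(u)\perp u$ and the components of $\pi$ lie in $\I$. Equation \eqref{e3} becomes
$$(|\pi|^2+|f_2|^2)\,f_2=g\cdot\bigl(f_2(\pi)+3f_3(u,u,\pi)+f_4\bigr).$$
The irreducible polynomial $g$ does not divide $f_2$. So $|\pi|^2+|f_2|^2=gh$ for a quadratic form $h$. The ratio $h/g=|p|^2+|H|^2$ is constant on each line, hence $h\in\I$.

After the inversion, $M$ lies in the closure of the set of points $z=(u+\pi(u),f_2(u))/g(u)$. The stereographic preimage of such a point has homogeneous coordinates
$$(1:z:|z|^2)=\bigl(g(u):u+\pi(u):f_2(u):1+h(u)\bigr).$$
The form $g$ and the components of $f_2$ are a basis of $\I$. So these coordinates are obtained from $(1:u:uu^*)$ by an invertible linear map. The points $(1:u:uu^*)$ form an affine chart of the Veronese manifold $\A P^r$.
\end{proof}

In the last proof we again send $H$ to infinity, this time at a general point.

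\begin{proof}[Proof of Theorem~\ref{finite}]
Denote the hypersurface by $M$ and choose a unit normal locally, so that $H$ is a number. The spheres at $a$ with a given $H$ lie in one $2k$-sphere. Assume, to the contrary, that the points with infinitely many values of $H$ do not form a null set.

All the Taylor coefficients in the proof of Lemma~\ref{l-contact} give equations that are polynomial in $(E,p,H)$ and analytic in $a$. Together they say that the sphere lies on $M$ at $a$. So at each point the values of $H$ form a semialgebraic set, which contains an interval if it is infinite. Also, the solutions $(a,E,p,H)$ form a countable union of analytic manifolds. By the Fubini and Sard theorems there is an analytic family of spheres $S(a,H)$, defined for $(a,H)$ in an open subset of $M\times\R$.

Step 1: A piece of $M$ is algebraic. Fix $a$ and $H\ne H'$. The spheres $S(a,H)$ and $S(a,H')$ are transversal in $M$ by \eqref{e1}. The polynomials of degree at most $d$ on a $k$-sphere form a space of dimension $O(d^k)$. Choose $O(d^k)$ points $a_j\in S(a,H)$ near $a$ such that a polynomial of degree at most $d$ vanishing at them vanishes on the sphere. We may assume, after a M\"obius transformation, that $S(a,H)$ is not a plane. Then this property persists under small perturbations of the sphere and the points.

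For $a'$ close to $a$, the sphere $S(a',H)$ meets each $S(a_j,H')$ near $a_j$. So a polynomial of degree at most $d$ vanishing on all $S(a_j,H')$ vanishes on all such $S(a',H)$, and thus on an open piece of $M$. This takes $O(d^{2k})$ linear conditions, while the number of coefficients grows like $d^{2k+1}$. For large $d$ we get a nonzero polynomial.

Step 2: The degeneration. Lift the piece to $S^{2k+1}$. Let $X$ be its Zariski closure in the smooth quadric $Q\subset\mathbb CP^{2k+2}$. The hyperplanes containing the embedded tangent space $T_aX$ form a pencil with parameter $H$, in which $T_aQ$ corresponds to $H=\infty$.

Restrict $a$ in $S(a,H)$ to a $k$-dimensional submanifold of $M$ transversal to the spheres. We get a $(k+1)$-parameter family of spheres. Assign to each pair (a member, a point of it) this point together with the value of $H$ there. This map has an invertible differential at the pairs $(S(a,H),a)$. Consider the Zariski closure of the family in the projective variety of all $k$-dimensional quadrics contained in $X$ as subschemes. At a member that is a smooth point of the closure, choose an irreducible closed subvariety $\mathcal L$ of dimension $k+1$ with the same tangent space as the family. The above differential remains invertible for $\mathcal L$. So for general $a\in X$, all but finitely many hyperplanes of the pencil contain a member of $\mathcal L$ through $a$. Since $\mathcal L$ is projective, the hyperplane $T_aQ$ contains such a member too.

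Let $\Lambda\cong\mathbb CP^{k+1}$ be the span of this member. The quadric $Q$ contains no $(k+1)$-planes, so the member is $\Lambda\cap Q$. It is singular at $a$ because $\Lambda\subset T_aQ$. Since it is a subscheme of $X$, it follows that $\Lambda\subset T_aX$. For general $a$ the quadric $Q$ induces a nondegenerate form on the $2k$-dimensional tangent space of $X$, as it does at the points of $M$. The restriction of this form to a $(k+1)$-dimensional subspace has rank at least $2$. So the singular locus of the member has dimension at most $k-1$.

The singular members of $\mathcal L$ form a family of dimension at most $k$. Hence such singular loci fill a set of dimension at most $2k-1$, which cannot contain a general point of $X$. This contradiction proves the theorem.
\end{proof}

\end{document}
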